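\documentclass[final,1p]{elsarticle}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\HN}{\mathcal{H}_N}

\begin{document}

\begin{frontmatter}

\title{Maximal heights of N-th order rogue waves of the general coupled nonlinear Schr\"odinger system in the defocusing and mixed regimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how high the N-th order rogue waves of the general coupled nonlinear Schr\"odinger system, generated by the generalized Darboux transformation, can rise when the coupling is negative definite or indefinite. In the defocusing regime the height does not grow without bound. It stays below one quarter of the length of a spectral gap, and its supremum tends to this value as $N\to\infty$. The total intensity is therefore always less than $27/16$ times that of the background, and this constant is optimal. Waves of nearly maximal height are locally flat. In the mixed regime the defocusing mode obeys the same sharp gap bound, while the height of the focusing mode grows linearly in $N$. We find the exact slope, with an explicit error bound independent of $N$.
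\end{abstract}

\begin{keyword}
Coupled nonlinear Schr\"odinger system \sep Generalized Darboux transformation \sep Rogue wave height \sep Sum rule.
\MSC 37K10 \sep 37K35 \sep 35Q55
\end{keyword}

\end{frontmatter}

\section{Introduction}
\label{intro}

Rogue waves (RWs) are excitations of a uniform wave train that are localized in both space and time. They are studied in hydrodynamics, optics and several other fields \cite{Kharif,Solli}. Their standard model is the Peregrine solution of the focusing nonlinear Schr\"odinger (NLS) equation, together with its higher order analogues \cite{Peregrine,Akhmediev,GLL}. The wave of order $N$ reaches $2N+1$ times the background amplitude \cite{Akhmediev,Height}, and for large $N$ its crest is a narrow spike \cite{BLM}. In this paper we ask what replaces this law for the general coupled nonlinear Schr\"odinger (GCNLS) system \cite{Wang},
\begin{equation}
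\begin{gathered}
ip_t+p_{xx}+2\rho p=0,\qquad iq_t+q_{xx}+2\rho q=0,\\
\rho=a|p|^2+c|q|^2+bp\bar q+\bar bq\bar p .
\end{gathered}
\label{gcnls}
\end{equation}
Here $a,c$ are real, $b$ is the complex four-wave mixing coefficient, and a bar denotes complex conjugation.

The Hermitian form $\rho$ has the matrix $B=\left(\begin{smallmatrix}a&\bar b\\ b&c\end{smallmatrix}\right)$. We treat every nonsingular $B$ that is not positive definite. As in \cite{Agalarov}, we choose any basis with $A_i^\dagger BA_j=s_j\delta_{ij}$, $s_j=\pm1$, and write $(p,q)^T=u_1A_1+u_2A_2$. Then $iu_{j,t}+u_{j,xx}+2\rho u_j=0$ with $\rho=s_1|u_1|^2+s_2|u_2|^2$. We may take $s_2=-1$ and $s_1=\varepsilon$, which leaves two regimes:
\[
\text{defocusing: } ac>|b|^2,\ a<0,\ \varepsilon=-1;\qquad
\text{mixed: } ac<|b|^2,\ \varepsilon=1 .
\]

The Lax pair for $\Psi=(\psi_0,\psi_1,\psi_2)^T$ is
\begin{equation}
\Psi_x=U\Psi=(i\lambda E+Q)\Psi,\qquad
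\Psi_t=V\Psi=\bigl[-\lambda U+i(2E-I)(Q_x-Q^2)\bigr]\Psi ,
\label{lax}
\end{equation}
\[
E=\begin{pmatrix}1&0&0\\0&0&0\\0&0&0\end{pmatrix},\qquad
Q=\begin{pmatrix}0&u_1&u_2\\-s_1\bar u_1&0&0\\-s_2\bar u_2&0&0\end{pmatrix}.
\]
The background is the plane wave
\begin{equation}
u_j[0]=a_je^{i\theta(k_j)},\qquad \theta(k)=kx-k^2t+2(s_1a_1^2+s_2a_2^2)t,
\label{bg}
\end{equation}
with $a_j>0$, $k_j$ real and $d=|k_1-k_2|>0$. Its spectrum is governed by
\begin{equation}
\Lambda(k)=k-\frac{s_1a_1^2}{k-k_1}-\frac{s_2a_2^2}{k-k_2}.
\label{Lam}
\end{equation}
RWs are built on a nonreal critical point $\chi$ of $\Lambda$. Such a point exists exactly when (see \ref{app})
\begin{equation}
d^{2/3}<a_1^{2/3}+a_2^{2/3}\ \ \text{(defocusing)},\qquad
a_2^{2/3}<a_1^{2/3}+d^{2/3}\ \ \text{(mixed)},
\label{exist}
\end{equation}
and we assume this throughout. The critical values of $\Lambda$ are then two real numbers $\alpha<\beta$ and a pair $\lambda_0=\Lambda(\chi)$, $\bar\lambda_0$. We put
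\begin{equation}
\gamma=\frac{\beta-\alpha}{4},\qquad \eta=\im\lambda_0>0 .
\label{const}
\end{equation}

Vishnu Priya and Senthilvelan \cite{VS} applied the generalized Darboux transformation (GDT) of Guo, Ling and Liu \cite{GLL} to (\ref{gcnls}). They obtained determinants for N-th order RWs with $2N-2$ free parameters. Their solutions hold for purely imaginary $b$ and have $p$ proportional to $q$, so they are multiples of scalar RWs. For positive definite coupling, higher order RWs with non-proportional components were found in \cite{LGZ}, and Zhang, Ling and Yan \cite{ZLY} identified waves of maximal amplitude on special backgrounds. Baronio et al.\ \cite{Baronio} discovered RWs in the defocusing regime, and these were later observed in fibers \cite{Frisquet}. Ling, Zhao and Guo \cite{LZG} treated the mixed regime and showed which eigenfunctions make a Darboux transformation (DT) nonsingular. Higher order formulas for vector NLS systems and the patterns that they form are by now well developed \cite{YY,ZHFW,CWWZ}.

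We know of no height law at arbitrary order in the defocusing or mixed regime. The usual estimate, that each DT changes the amplitude by at most a fixed amount, fails there, because the Darboux projectors belong to an indefinite metric and have no a priori bound. Let $u[N]=(u_1[N],u_2[N])$ denote the N-th order RWs given by the GDT, which are defined in Sec.~\ref{GDT}. Write $\HN(\cdot)$ for the supremum of the modulus over all $(x,t)$ and all free parameters at order $N$. We prove the following.

\medskip
\noindent\emph{Defocusing regime.} For all $N$, $x$, $t$ and all parameters,
\begin{equation}
|u[N]|^2=-\rho[N]<\gamma^2<\frac{27}{16}\,(a_1^2+a_2^2),
\qquad\text{and}\qquad \lim_{N\to\infty}\HN(u)=\gamma .
\label{mainD}
\end{equation}
No constant smaller than $27/16$ is valid for all backgrounds. Near a point where $|u[N]|$ is close to $\gamma$, the RW is close to a plane wave with a single wavenumber; see (\ref{flat}).

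\medskip
\noindent\emph{Mixed regime.} For all $N$, $x$, $t$ and all parameters,
\begin{gather}
a_1+N\eta\le \HN(u_1)\le\Bigl(N+\frac12\Bigr)\eta+\frac{3\ln2}{\pi}\,\gamma ,
\label{mainM1}\\
|u_2[N]|<\gamma,\qquad\text{and}\qquad \lim_{N\to\infty}\HN(u_2)=\gamma .
\label{mainM2}
\end{gather}
As $a_2\to0$ we have $\eta\to2a_1$ and $\gamma\to0$, so both bounds in (\ref{mainM1}) tend to the scalar value $(2N+1)a_1$.

\medskip
Amplitude bounds in terms of spectral data are known for scalar problems, namely for finite-gap NLS solutions \cite{BT} and for reflectionless Dirac operators \cite{RZ,Remling}. The idea of continuing a Weyl function to the complement of a gap is taken from the latter theory. What we add is a proof that this structure survives the indefinite $3\times3$ GDT, an exact sum rule, a construction of rational RWs that saturate the bound, and the growth law (\ref{mainM1}).

In Sec.~\ref{DT} we describe the spectrum of the background and study one DT. In Sec.~\ref{GDT} we iterate it and obtain the N-th order RWs. In Sec.~\ref{RW} we prove (\ref{mainD})--(\ref{mainM2}). Sec.~\ref{conclusion} contains the conclusions, and \ref{app} contains two elementary computations.

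\section{Darboux transformation for GCNLS system}
\label{DT}

Let $J=\operatorname{diag}(\varepsilon,1,-\varepsilon)$ and $\ip{g}{g'}=g'^\dagger Jg$. Orthogonality in $\mathbb C^3$ refers to this form, while $|g|$ is the Euclidean norm. The standard basis $e_0,e_1,e_2$ contains one negative vector $e_\nu$, where $\nu=0$ in the defocusing regime and $\nu=2$ in the mixed one. The other two basis vectors span a positive plane $\Pi$. For solutions of (\ref{lax}) at $\lambda$ and $\lambda'$ we have
\begin{equation}
\partial_x\ip{\Psi(\lambda)}{\Psi(\lambda')}=i\varepsilon(\lambda-\bar\lambda')\,\psi_0(\lambda)\overline{\psi_0(\lambda')},
\label{green}
\end{equation}
because $JQ$ is anti-Hermitian.

\subsection{Plane wave eigenfunctions}

On the background (\ref{bg}), the Lax pair at $\lambda=\Lambda(k)$ has the solution
\begin{equation}
\Phi(k)=e^{i\theta(k)}\Bigl(1,\ \frac{is_1\overline{u_1[0]}}{k-k_1},\ \frac{is_2\overline{u_2[0]}}{k-k_2}\Bigr)^T .
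\label{Phi}
\end{equation}
A direct calculation gives
\begin{equation}
\ip{\Phi(k)}{\Phi(k')}=\varepsilon\, e^{i\theta(k)-i\theta(\bar k')}\,\frac{\Lambda(k)-\Lambda(\bar k')}{k-\bar k'},
\label{pair}
\end{equation}
where the quotient means $\Lambda'(k)$ if $k=\bar k'$.

The function $\Lambda$ has degree three and four critical points. Its poles $k_0:=\infty$, $k_1$, $k_2$ lie on the circle $\mathbb R\cup\{\infty\}$, and near $k_j$ the sign of $\varepsilon\Lambda'$ is $J_{jj}$. Hence each of the two arcs joining $k_\nu$ to a neighbouring pole contains a critical point. Together with $\chi$ and $\bar\chi$ these are all the critical points, and all four are simple.

Traverse the circle in the direction of increasing $\varepsilon k$. On the arc between the real critical points that contains $k_\nu$, the function $\Lambda$ falls from a critical value $\alpha$ to $-\infty$, and then from $+\infty$ to a critical value $\beta$. On the other arc it rises from $\beta$ to $+\infty$, then from $-\infty$ to $+\infty$, and then from $-\infty$ to $\alpha$. If $\beta\le\alpha$, the value $\alpha$ would be taken at least four times, counting multiplicity. So $\alpha<\beta$. We set
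\[
\Gamma=[\alpha,\beta],\qquad \Omega=(\mathbb C\cup\{\infty\})\setminus\Gamma,\qquad
\lambda=\lambda_c+\gamma(z+z^{-1}),\qquad \lambda_c=\tfrac12(\alpha+\beta).
\]
The variable $z$ maps $\Omega$ conformally onto the unit disc, with $z(\infty)=0$.

For real $\lambda\notin\Gamma$ the equation $\Lambda(k)=\lambda$ has three distinct real roots, and exactly one of them has $\varepsilon\Lambda'<0$. For $\lambda\in\Gamma$ it has a real root $r(\lambda)$ with $\varepsilon\Lambda'(r)>0$, and a conjugate pair of roots which become real and equal only at $\alpha$ and $\beta$. For $\im\lambda>0$ no root is real, so the number of roots in each half plane is constant. Letting $\lambda$ approach $\mathbb R\setminus\Gamma$, we see that exactly one root $\kappa(\lambda)$, counting multiplicity, has $\varepsilon\im\kappa<0$ (compare \cite{LZG}). In particular the double root $\chi$ has $\varepsilon\im\chi>0$.

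The root $\kappa$ continues to all of $\Omega$, with $\kappa(\bar\lambda)=\overline{\kappa(\lambda)}$ and $\kappa(\infty)=k_\nu$. Its boundary values on $\Gamma$ are the conjugate pair. As a function of $z$ it continues across $|z|=1$, because its branch points at $\alpha,\beta$ are of square root type. We define
\[
v(\lambda)=\frac{\Phi(\kappa(\lambda))}{\Phi_\nu(\kappa(\lambda))}=e_\nu+m^\circ(\lambda)\quad(\lambda\in\Omega),\qquad
R^\circ(\lambda)=\frac{\Phi(r)}{\ip{\Phi(r)}{\Phi(r)}^{1/2}}\quad(\lambda\in\Gamma),
\]
where $m^\circ\in\Pi$. Subscripts $\pm$ will denote boundary values on $\Gamma$ from above and below. Eqs.~(\ref{Phi}) and (\ref{pair}) give four properties.
\begin{enumerate}
\item[(i)] The vector $v$ is holomorphic for $|z|\le1$, $v(\infty)=e_\nu$, and $\ip vv<0$ in $\Omega$.
\item[(ii)] The vectors $v_\pm$ are null and orthogonal to $R^\circ$, which is continuous on $\Gamma$.
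\item[(iii)] Near $\Gamma$, $\ip{v(\lambda)}{v(\bar\lambda)}$ is a nonvanishing multiple of $\Lambda'(\kappa(\lambda))$. Its only zeros on $|z|=1$ are simple zeros at $z=\pm1$.
\item[(iv)] If $\Lambda(k)=\lambda$ and $k\ne\kappa(\lambda)$, then $\Phi(k)\perp v(\bar\lambda)$.
\end{enumerate}

\subsection{First iteration}
\label{first}

We use the elementary DT \cite{DL,LZG}, which in our normalization reads as follows. Suppose that a solution of (\ref{lax}) at $\lambda_0$ is a positive vector for all $(x,t)$, and let $y$ be its multiple with $\ip yy=1$. Put
\begin{equation}
T(\lambda)=I-(1-\zeta)P,\qquad P=yy^\dagger J,\qquad \zeta=\frac{\lambda-\lambda_0}{\lambda-\bar\lambda_0}.
\label{T}
\end{equation}
Then $T$ maps solutions of (\ref{lax}) to solutions of (\ref{lax}) with the new potentials $u_j-2\eta P_{0j}$, which again solve the GCNLS system. With $\zeta'=\zeta(\lambda')$ we have
\begin{equation}
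\ip g{g'}-\ip{T(\lambda)g}{T(\lambda')g'}=(1-\zeta\bar\zeta')\,\ip gy\,\overline{\ip{g'}y}.
\label{CD}
\end{equation}
The right side vanishes for $\lambda'=\bar\lambda$.

Fix $(x,t)$. Call $w:\Omega\to\mathbb C^3$ \emph{admissible} if it is holomorphic, $w(\infty)=e_\nu$ and $\ip ww<0$ in $\Omega$. By (i), $v$ is admissible. Let $w$ be admissible and let $y\neq0$ be orthogonal to $w(\bar\lambda_0)$. Then $y$ is positive, since $J$ has only one negative direction. We normalize $y$ and examine $Tw$.

The condition $Pw(\bar\lambda_0)=0$ removes the pole at $\bar\lambda_0$. For $\im\lambda\ge0$ we have $|\zeta|\le1$, and (\ref{CD}) gives $\ip{Tw}{Tw}\le\ip ww<0$. For $\im\lambda<0$, complete $y$ to an orthonormal basis $y,y',y''$ with $y''$ negative, and let $c_0,c_1,c_2$ be the coordinates of $w$. Thus $|c_0|^2+|c_1|^2<|c_2|^2$ and $c_0(\bar\lambda_0)=0$. The coordinates of $Tw$ are $\zeta c_0,c_1,c_2$. The function
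\[
|\zeta c_0/c_2|^2+|c_1/c_2|^2
\]
is subharmonic in the lower half plane. It is bounded by $|\zeta|^2$, which tends to $1$ at the boundary, and its limit at $\infty$ is less than $1$. By the maximum principle it is less than $1$ everywhere. We conclude that \emph{$Tw$ is again admissible}.

\section{Generalized Darboux transformation (GDT)}
\label{GDT}

The formulas of this section are of the known type \cite{GLL,VS,LGZ,YY}. We derive them in the form needed later.

\subsection{N-th iteration of GDT}
\label{nth}

Define $k(\delta)$ near $\delta=0$ by $\Lambda(k(\delta))=\lambda_0+\delta^2$ and $k(0)=\chi$. For a function $h$ holomorphic at $0$ with $h(0)\ne0$, put
\begin{equation}
\Psi(\lambda)=\frac{h(\delta)\Phi(k(\delta))-h(-\delta)\Phi(k(-\delta))}{2\delta}=\sum_{i\ge0}\Psi^{[i]}(\lambda-\lambda_0)^i,\qquad \lambda=\lambda_0+\delta^2 .
\label{seed}
\end{equation}
The vectors $\Phi(\chi)$ and $\Phi'(\chi)$ are independent, so $\Psi(\lambda_0)\ne0$. By (iv), $\Psi(\lambda)\perp v(\bar\lambda)$. Starting from $T_0=I$, the GDT is the recursion
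\begin{equation}
\begin{gathered}
\Psi_n=\zeta^{-n}T_n\Psi,\qquad y_n=\frac{\Psi_n(\lambda_0)}{\ip{\Psi_n(\lambda_0)}{\Psi_n(\lambda_0)}^{1/2}},\qquad P_n=y_ny_n^\dagger J,\\
T_{n+1}=[I-(1-\zeta)P_n]T_n,\qquad u_j[n+1]=u_j[n]-2\eta(P_n)_{0j}.
\end{gathered}
\label{rec}
\end{equation}

Suppose that $w_n=T_nv$ is admissible and that $\Psi_n$ is holomorphic and nonzero at $\lambda_0$. By (\ref{CD}), $\Psi_n(\lambda)\perp w_n(\bar\lambda)$, and by continuity this also holds at $\lambda_0$. Sec.~\ref{first} then shows that $y_n$ is well defined and that $w_{n+1}$ is admissible. Moreover $\Psi_{n+1}=P_n\Psi_n+\zeta^{-1}(I-P_n)\Psi_n$ is holomorphic at $\lambda_0$, and $P_n\Psi_{n+1}(\lambda_0)=\Psi_n(\lambda_0)\ne0$. By induction, \emph{$u[N]$ is a smooth solution on the whole $(x,t)$ plane, and $w_N$ is admissible at every point.}

These solutions are the N-th order RWs. Even factors of $h$ only rescale $\Psi$, so one may take $h=\exp\sum_{j<N}h_j\delta^{2j+1}$. This gives $N$ complex parameters, corresponding to two translations and $2N-2$ further real parameters.

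The choices $h=1$ and $h=\delta$ in (\ref{seed}) give a holomorphic basis of the plane $v(\bar\lambda)^\perp$ near $\lambda_0$. So at $(x,t)=(0,0)$, any holomorphic germ $\ell(\lambda)\perp v(\bar\lambda)$ with $\ell(\lambda_0)\ne0$ has the form (\ref{seed}), possibly with $h(0)=0$. The recursion still works in that case, and its output is the limit of the outputs for $h+\tau$ as the constant $\tau\to0$. Hence \emph{any such $\ell$ may be used as $\Psi$ at the origin when we bound $\HN$ from below.}

\subsection{Determinant representation}

Put $\varphi_n=\ip{T_n\Psi}{y_n}$. This function vanishes at $\lambda_0$ to order exactly $n$. Summing (\ref{T}) and (\ref{CD}) over the steps gives
\begin{gather}
\zeta^N\Psi_N=T_N\Psi=\Psi-(1-\zeta)\sum_{n<N}\varphi_ny_n,
\label{tel1}\\
\frac{\ip{\Psi(\lambda)}{\Psi(\lambda')}}{1-\zeta\bar\zeta'}=\sum_{n<N}\varphi_n(\lambda)\overline{\varphi_n(\lambda')}+(\zeta\bar\zeta')^N\frac{\ip{\Psi_N(\lambda)}{\Psi_N(\lambda')}}{1-\zeta\bar\zeta'}.
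\label{tel2}
\end{gather}
Let $\psi^{[i]}$ be the zeroth component of $\Psi^{[i]}$. It decays exponentially as $\varepsilon x\to+\infty$. For $0\le i,l<N$ define
\[
M_{li}=(\psi^{[i]},\psi^{[l]}),\qquad (f,g)=\int_0^\infty (f\bar g)(x+\varepsilon x',t)\,dx' .
\]
By (\ref{green}), the $M_{li}$ are Taylor coefficients of $\ip{\Psi(\lambda)}{\Psi(\lambda')}/[i(\bar\lambda'-\lambda)]$. We also have $1-\zeta\bar\zeta'=i(\bar\lambda'-\lambda)(1-\zeta)(1-\bar\zeta')/(2\eta)$.

Let $Y=(\Psi^{[0]},\dots,\Psi^{[N-1]})$, and let $L_{ni}$ be the $i$-th Taylor coefficient of $(1-\zeta)\varphi_n$. The matrix $L$ is triangular and invertible. Eqs.~(\ref{tel1}) and (\ref{tel2}) give $Y=(y_0,\dots,y_{N-1})L$ and $2\eta M=L^\dagger L$. Hence $2\eta\sum_{n<N} P_n=YM^{-1}Y^\dagger J$. Integrating $\psi_{j,x}=-s_j\overline{u_j[0]}\psi_0$ gives $J_{jj}\bar Y_{jl}=(u_j[0],\psi^{[l]})$. We arrive at
\begin{equation}
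u_j[N]=\frac{1}{\det M}\begin{vmatrix}M&\bigl[(u_j[0],\psi^{[l]})\bigr]_{l<N}\\[2pt] \psi^{[0]}\ \cdots\ \psi^{[N-1]}&u_j[0]\end{vmatrix}.
\label{det}
\end{equation}

\subsection{Localization}

Let $X=x-2\chi t$, so that $|X|$ is comparable to $|x|+|t|$. Since $\theta(k)-\theta(\chi)=(k-\chi)X-(k-\chi)^2t$, we have $\psi^{[i]}=e^{i\theta(\chi)}\pi_i(X,t)$. Here $\pi_i$ is a nonzero multiple of $X^{2i+1}$ plus a polynomial of total degree at most $2i$. Thus $u_j[N]/u_j[0]$ is rational in $(x,t)$.

Let $\mathcal W$ be the span of the polynomials $x'\mapsto\pi_i(X+\varepsilon x',t)$, $i<N$. Up to constants, its Pl\"ucker coordinates are $\det(\partial_X^{n_l}\pi_i)=O(|X|^{N^2-\sum n_l})$, where $0\le n_0<\dots<n_{N-1}<2N$. For $n_l=l$ this order is attained, since the Wronskian of distinct monomials is nonzero. So $\mathcal W$ tends to the space $\mathcal P_N$ of polynomials of degree less than $N$, with error $O(|X|^{-1})$.

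By (\ref{det}), $u_j[N]/u_j[0]=K(\mathcal W,k_j)$, where $1-K(\mathcal W,k)$ is the value at $x'=0$ of the orthogonal projection of $e^{i\varepsilon kx'}$ onto $e^{i\varepsilon\chi x'}\mathcal W\subset L^2(0,\infty)$. The integrals defining this projection converge for $\varepsilon\im k\geq 0$, and $K$ is smooth in $\mathcal W$. The function $K(\mathcal P_N,k)$ is rational in $k$, equals $1$ at infinity, and has only one pole, of order at most $N$, at $\bar\chi$. It vanishes to order $N$ at $\chi$, because the projection fixes $x'^le^{i\varepsilon\chi x'}$ for $l<N$. These properties determine it, and so
\begin{equation}
u_j[N]=\Bigl(\frac{k_j-\chi}{k_j-\bar\chi}\Bigr)^Nu_j[0]+O\Bigl(\frac1{|x|+|t|}\Bigr).
\end{equation}
Thus $u[N]$ returns to the background in every direction, up to constant phases.

\section{Heights of multi-RW solutions of GCNLS system}
\label{RW}

\subsection{A sum rule}

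Fix $N$, $h$ and $(x,t)$. Since $w_N$ is admissible, we can write
\[
w_N=fW,\qquad W=e_\nu+m,\qquad m=m^{(1)}\lambda^{-1}+m^{(2)}\lambda^{-2}+\cdots\in\Pi ,
\]
with $f\ne0$ and $|m|<1$ in $\Omega$. The vectors $T_Nv_\pm$ are null and nonzero, so $f_\pm\ne0$, and $m$ is continuous for $|z|\le1$.

The coefficient $m^{(1)}$ records the potential. Indeed, suppose that a solution of the Lax pair for $u[N]$ is proportional to $Z=e_j+Z^{(1)}\lambda^{-1}+\cdots$, with $Z_j\equiv1$. Then $Z_x=UZ-(UZ)_jZ$. The terms of order $\lambda^0$ give
\begin{equation}
Z^{(1)}_l=is_l\overline{u_l[N]}\quad(j=0;\ l=1,2),\qquad Z^{(1)}_0=iu_j[N]\quad(j=1,2).
\label{ric}
\end{equation}
In particular,
\begin{equation}
m^{(1)}=-i\,\overline{u[N]}\ \ \text{(defocusing)},\qquad m^{(1)}_0=iu_2[N]\ \ \text{(mixed)}.
\label{m1}
\end{equation}

We now introduce two functions holomorphic in $\Omega$,
\[
\sigma(\lambda)=m(\bar\lambda)^\dagger m(\lambda),\qquad
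F=\frac{1+\sigma}{1-\sigma}=1+\frac{2|m^{(1)}|^2}{\lambda^2}+O(\lambda^{-3}).
\]
By (\ref{CD}),
\begin{equation}
\sigma(\lambda)-1=\ip{W(\lambda)}{W(\bar\lambda)}=\frac{\ip{v(\lambda)}{v(\bar\lambda)}}{f(\lambda)\overline{f(\bar\lambda)}} .
\label{sig}
\end{equation}
On $(\alpha,\beta)$ put $R=T_NR^\circ$. There $T_N$ preserves the form. So $R$ is a unit vector orthogonal to the null vectors $W_\pm$, and $\ip{W_+}{W_-}=\sigma_+-1\ne0$ by (iii). We expand $e_\nu$ in the basis $R,W_+,W_-$:
\[
e_\nu=-\bar R_\nu R+\frac{W_+}{1-\sigma_+}+\frac{W_-}{1-\bar\sigma_+}.
\]
The $\nu$-th component of this identity is
\begin{equation}
|R_\nu|^2=\re\frac{2}{1-\sigma_+}-1=\re F_+ .
\label{ReF}
\end{equation}

Let $\Delta=\sqrt{(\lambda-\alpha)(\lambda-\beta)}=\gamma(z^{-1}-z)$. By (\ref{sig}) and (iii), the function $F\Delta-(\lambda-\lambda_c)$ is bounded in $\Omega$. It takes conjugate values at conjugate points, and at infinity it equals $2(|m^{(1)}|^2-\gamma^2)/\lambda+O(\lambda^{-2})$. By (\ref{ReF}), its jump across $\Gamma$ is $2i|R_\nu|^2\sqrt{(\lambda-\alpha)(\beta-\lambda)}$. Cauchy's theorem gives the sum rule
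\begin{equation}
\gamma^2-|m^{(1)}|^2=\frac1{2\pi}\int_\alpha^\beta|R_\nu(\lambda)|^2\sqrt{(\lambda-\alpha)(\beta-\lambda)}\;d\lambda .
\label{sum}
\end{equation}

Up to a nonzero factor, $R_\nu(\lambda)$ is the value at $k=r(\lambda)$ of the rational function $[T_N(\Lambda(k))\Phi(k)]_\nu/\Phi_\nu(k)$. This function equals $1$ at $k_\nu$, so it has finitely many zeros. Therefore
\begin{equation}
|m^{(1)}|<\gamma\qquad\text{for all }N,\ h,\ x,\ t .
\label{ceil}
\end{equation}

\subsection{Saturation of the bound at large order}
\label{sat}

We work at $(x,t)=(0,0)$ and look for a seed that makes the right side of (\ref{sum}) small. In this subsection $C$ denotes constants that depend only on the background.

\emph{Step 1: a uniform bound.} For $\im\lambda<0$, Eq.~(\ref{CD}) gives $\ip{w_N}{w_N}\ge\ip vv$, that is, $|f|^2(1-|m|^2)\le1-|m^\circ|^2$. The Schwarz lemma gives $|m|\le|z|$. By (i) and (ii), $1-|m^\circ|^2\le C(1-|z|^2)$. Hence
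\begin{equation}
|f_-|\le C\quad\text{on }\Gamma,\text{ for every $N$ and every seed.}
\label{fbound}
\end{equation}

\emph{Step 2: the seed.} We identify the upper half plane with the disc $|\zeta|<1$, so that $\lambda=\infty$ becomes $\zeta=1$. Fix an orthonormal basis $e,e'$ of $\Pi$ and a number $0<\tau<\frac12$. Polynomials are dense in the continuous functions on any proper closed subset of the unit circle. So there is a $\Pi$-valued polynomial $\xi(\zeta)$ with $\xi(1)=e$ that differs on $\Gamma$ from the $\Pi$-part of $R^\circ$ by less than $\tau$. After adding a small generic multiple of $(1-\zeta)e'$, we may assume that its two components have no common zero. We take
\[
\ell=\xi+\bigl(m^\circ(\bar\lambda)^\dagger\xi\bigr)e_\nu .
\]
This vector is orthogonal to $v(\bar\lambda)$ and never vanishes, so by Sec.~\ref{nth} it may be used as $\Psi$. It is holomorphic in the disc and near $\zeta=1$, continuous in the closed disc, and equal to $e$ at $\zeta=1$.

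On $\Gamma$, both $\ell$ and $R^\circ$ lie in $v_-^\perp=\operatorname{span}(R^\circ,v_-)$. Write $\ell-R^\circ=c_1R^\circ+c_2v_-$. Then $|c_1|^2=\ip{\ell-R^\circ}{\ell-R^\circ}\le\tau^2$. Since $|m^\circ_-|=1$, the $\nu$-th component of $\ell-R^\circ$ has modulus at most $\tau$, and so $|c_2|\le C\tau$. Applying $T_N$ we obtain
\begin{equation}
(T_N\ell)_\nu=(1+c_1)R_\nu+c_2f_-\qquad\text{on }\Gamma .
\label{split}
\end{equation}
Note that $\ip\ell\ell=|1+c_1|^2>0$ on $\Gamma$. On the rest of the circle $\ip\ell\ell\ge(1-|m^\circ|^2)|\xi|^2>0$.

\emph{Step 3: an invertible Gram operator.} Let $\mathcal M_j$ be multiplication by the component $\ell_j$ in the Hardy space $H^2$ of the disc, and let $\mathcal G=\sum_jJ_{jj}\mathcal M_j\mathcal M_j^*$. For $g\in H^2$, the function $\mathcal M_\nu^*g$ is the orthogonal projection onto $H^2$ of $\sum_{j\ne\nu}m^\circ_j(\bar\lambda)\mathcal M_j^*g$. Therefore
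\[
(\mathcal Gg,g)_{H^2}\ge\frac1{2\pi}\oint\bigl(1-|m^\circ(\bar\lambda)|^2\bigr)\sum_{j\ne\nu}|\mathcal M_j^*g|^2\,|d\zeta|\ge0 .
\]
If $\mathcal Gg=0$, the two functions $\mathcal M_j^*g$, $j\ne\nu$, vanish on an arc and hence identically. Then $g$ is orthogonal to all multiples of two coprime polynomials, so $g=0$.

The $\ell_j$ are continuous, so the commutators $[\mathcal M_j,\mathcal M_j^*]$ are compact \cite{Douglas}. Thus $\mathcal G$ is a compact perturbation of the Toeplitz operator with symbol $\ip\ell\ell$. That operator is invertible because its symbol is strictly positive. By the Fredholm alternative, $\mathcal G$ is positive and boundedly invertible.

\emph{Step 4: convergence of the iteration.} The left side of (\ref{tel2}) equals $\sum_j(\mathcal G\zeta^j)\,\bar\zeta'^{\,j}$. In other words, the GDT is a Schur algorithm \cite{KS} that performs a triangular factorization of $\mathcal G$. Comparing the coefficients of $\bar\zeta'^{\,j}$, $j<N$, expresses the functions $\mathcal G\zeta^j$ through $\varphi_0,\dots,\varphi_{N-1}$ by an invertible triangular matrix. Hence $\varphi_n\in\mathcal G\mathcal P_N$ for $n<N$, where $\mathcal P_N$ now consists of polynomials in $\zeta$.

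Let $\hat e$ be either $e'$ or $e_\nu$. Then $\hat e^\dagger\ell$ vanishes at $\zeta=1$, so $\hat e^\dagger\ell/(1-\zeta)=\mathcal Gg$ for some $g\in H^2$. By (\ref{tel1}),
\[
\frac{\hat e^\dagger T_N\ell}{1-\zeta}=\mathcal G(g-g_N)\qquad\text{for some } g_N\in\mathcal P_N .
\]
The left side is divisible by $\zeta^N$ and is therefore orthogonal to $\mathcal P_N$. So $g_N$ is the orthogonal projection of $g$ onto $\mathcal P_N$ in the inner product $(\mathcal G\,\cdot\,,\cdot)_{H^2}$. By Step 3 this inner product is equivalent to that of $H^2$, and hence $g_N\to g$. It follows that
\begin{equation}
(T_N\ell)_\nu\to0,\qquad e'^\dagger T_N\ell\to0\qquad\text{in }L^2(|\zeta|=1).
\label{conv}
\end{equation}
Combining (\ref{sum}), (\ref{fbound}), (\ref{split}) and (\ref{conv}), we find
\begin{equation}
\limsup_{N\to\infty}\bigl(\gamma^2-|m^{(1)}|^2\bigr)\le C\tau^2 .
\label{close}
\end{equation}

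\emph{Step 5: the direction of $m^{(1)}$.} On $\mathbb R\setminus\Gamma$ we have $T_N\ell\perp W$. This gives $|e^\dagger m|\,|e^\dagger T_N\ell|\le|e'^\dagger T_N\ell|+|(T_N\ell)_\nu|$. We also have $\ip\ell\ell^{1/2}\le|e^\dagger T_N\ell|+|e'^\dagger T_N\ell|$, since $T_N$ preserves the form. Hence
\[
|e^\dagger m|\,\ip\ell\ell^{1/2}\le2|e'^\dagger T_N\ell|+|(T_N\ell)_\nu| .
\]
The functions $e^\dagger m$ are bounded by $1$ in $\Omega$. By (\ref{conv}), any locally uniform limit of them vanishes on a real interval. Montel's theorem then gives $e^\dagger m\to0$ locally uniformly in $\Omega$, and in particular $e^\dagger m^{(1)}\to0$.

Since $\tau$ is arbitrary, (\ref{ceil}) and (\ref{close}) now show that
\begin{equation}
\lim_{N\to\infty}\HN\bigl(e'^\dagger m^{(1)}\bigr)=\gamma\qquad\text{for every unit vector }e'\in\Pi .
\label{sharp}
\end{equation}

\subsection{Defocusing regime}

Eqs.~(\ref{m1}), (\ref{ceil}) and (\ref{sharp}) give $|u[N]|<\gamma$ and $\HN(u)\to\gamma$. In \ref{app} we show that $\gamma^2/(a_1^2+a_2^2)<27/16$ under the condition (\ref{exist}), and that $27/16$ is the supremum of this ratio. This proves (\ref{mainD}) and the optimality of the constant.

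The polarization in (\ref{sharp}) is arbitrary, and $A_1A_1^\dagger+A_2A_2^\dagger=-B^{-1}$. For the original fields we therefore obtain
\begin{equation}
\lim_{N\to\infty}\HN(p)=\gamma\sqrt{\frac{|c|}{ac-|b|^2}},\qquad
\lim_{N\to\infty}\HN(q)=\gamma\sqrt{\frac{|a|}{ac-|b|^2}},
\end{equation}
and these limits are strict pointwise bounds at every order.

As an illustration, let $a_1=a_2=1$ and $k_2=-k_1$, and put $\mu=\sqrt{1+d^2}\in(1,3)$. The critical points satisfy $4k^2=\mu^2\pm4\mu+3$, which gives
\[
\gamma^2=\frac{(\mu+3)^3}{16(\mu+1)} .
\]
For $N=1$, the familiar identity $\rho[N]=\rho[0]+\partial_x^2\ln\det M$ gives the peak intensity $2+(\im\chi)^2=2+(\mu-1)(3-\mu)/4$. This lies below $\gamma^2$ by $(\mu-1)^2(5\mu+7)/[16(\mu+1)]$. On these backgrounds the first order RW reaches at most $9/8$ of the background intensity, while higher order RWs approach $27/16$ as $\mu\to3$.

We finally determine the shape of the highest waves. Take any point at which $u=u[N]\ne0$, and measure $x$ and $t$ from that point. We compare $u$ with the plane wave solution
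\[
\tilde u=\gamma\,\frac{u(0,0)}{|u(0,0)|}\,e^{i\lambda_cx-i(\lambda_c^2+2\gamma^2)t}.
\]
Eq.~(\ref{Phi}) with $k_1=k_2=\lambda_c$ and $k=\lambda_c+\gamma/z$ shows that the Lax pair for $\tilde u$ has a solution proportional to $e_0+\tilde m$, where $\tilde m=-iz\bar{\tilde u}/\gamma$. The series of $m$ in $z$ begins with $-iz\bar u/\gamma$, and its $H^2$ norm is at most $1$. So at the chosen point
\[
\|m-\tilde m\|_{H^2}^2\le\Bigl(1-\frac{|u|}\gamma\Bigr)^2+1-\frac{|u|^2}{\gamma^2}=2\Bigl(1-\frac{|u|}{\gamma}\Bigr).
\]

Both $e_0+m$ and $e_0+\tilde m$ satisfy $W_x=UW-(UW)_0W$ and $W_t=VW-(VW)_0W$, each with its own potential. Expanding the first equation at infinity gives $\bar u=im^{(1)}$ and $\bar u_x=m^{(2)}$, so these are closed equations for $m$. On holomorphic functions bounded by $1$, their right sides are Lipschitz in the norm $\max_{|z|=1/2}|m|$. Gronwall's inequality, applied in $x$ and then in $t$, yields
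\begin{equation}
|u(x,t)-\tilde u(x,t)|\le C\,e^{C(|x|+|t|)}\sqrt{\gamma-|u(0,0)|},
\label{flat}
\end{equation}
where $C$ depends only on the background. \emph{A defocusing RW of nearly maximal height is therefore a wide plateau, on which both modes have the wavenumber $(\alpha+\beta)/2$.}

\subsection{Mixed regime}

Here $\nu=2$ and $\Pi=\operatorname{span}(e_0,e_1)$. Eq.~(\ref{mainM2}) follows from (\ref{m1}), (\ref{ceil}) and (\ref{sharp}) with $e'=e_0$. It remains to prove (\ref{mainM1}).

\emph{Lower bound.} Let $e=(e_0-e_1)/\sqrt2$ and take the seed $\ell=e+(m^\circ(\bar\lambda)^\dagger e)e_2$ at the origin. All the vectors $y_n$ then stay in $\operatorname{span}(e,e_2)$. Writing $y_n=c_ne+c_n'e_2$, we have $|c_n|^2=1+|c_n'|^2\ge1$ and $(P_n)_{01}=-|c_n|^2/2$. Eq.~(\ref{rec}) gives
\[
u_1[N](0,0)=a_1+\eta\sum_{n<N}|c_n|^2\ge a_1+N\eta .
\]

\emph{Upper bound.} The argument is in the spirit of Bernstein's inequality for rational functions \cite{BE}. Fix $N$, $h$ and $(x,t)$. For $\im\lambda\ge0$ let $k^\pm(\lambda)$ be the two roots of $\Lambda(k)=\lambda$ other than $\kappa(\lambda)$, with limits from above on $\Gamma$. They are distinct except at $\lambda_0$. Let $S(\lambda)$ be the involution of the plane $v(\bar\lambda)^\perp$ defined by $S\Phi(k^\pm)=\pm\Phi(k^\pm)$. It changes sign when $\lambda$ goes around $\lambda_0$.

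In the basis given by $h=1$ and $h=\delta$ in (\ref{seed}), the matrix of $S$ is off-diagonal with entries $\delta$ and $1/\delta$. Hence $\zeta^{1/2}S$ is single valued and holomorphic in the upper half plane. It is also continuous up to the boundary and holomorphic near $\infty$. We fix its sign by requiring $k^+\to\infty$, $k^-\to k_1$ and $\zeta^{1/2}\to1$ as $\lambda\to\infty$.

The involution $T_NST_N^{-1}$ acts on the plane
\[
W(\bar\lambda)^\perp=\{\ell_\xi=\xi+(m(\bar\lambda)^\dagger\xi)e_2:\ \xi\in\Pi\}.
\]
Let $\widehat S$ be its $2\times2$ matrix in the coordinate $\xi$. Both $T_N$ and $\zeta^NT_N^{-1}$ are polynomials in $\zeta$. So for any orthonormal basis $e,e'$ of $\Pi$, the function
\[
G(\lambda)=\zeta^{N+1/2}\,(1-\sigma)^{1/2}\;e'^\dagger\widehat Se
\]
is holomorphic in the upper half plane and near $\infty$, and continuous up to $\mathbb R$. We use the principal square root of $1-\sigma$, whose real part is positive.

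On $\mathbb R\setminus\Gamma$ the vectors $\Phi(k^\pm)$ are orthogonal by (\ref{pair}), so $T_NST_N^{-1}$ preserves the form. There $\sigma=|m|^2$ and $(1-\sigma)|\xi|^2\le\ip{\ell_\xi}{\ell_\xi}\le|\xi|^2$. Hence $|G|\le1$ on $\mathbb R\setminus\Gamma$.

On $(\alpha,\beta)$ the eigenvectors of $T_NST_N^{-1}$ are $R$ and $W_-$, so this involution is $\pm(2\ip{\,\cdot\,}{R}R-I)$. Since $W_-$ is null, $|\ip{\ell_e}R|^2=\ip{\ell_e}{\ell_e}\le1$. Using (\ref{ReF}) we get
\[
|e'^\dagger\widehat Se|^2\le4|e'^\dagger R|^2\le4(1+|R_2|^2)\le\frac{8}{|1-\sigma_+|}.
\]
Hence $|G|\le2^{3/2}$ on $\Gamma$. The Poisson inequality for the subharmonic function $\ln|G|$ then gives, on the positive imaginary axis,
\begin{equation}
\ln|G(\lambda)|\le\frac{3\ln2}{2}\cdot\frac{\beta-\alpha}{\pi|\lambda|}=\frac{6\gamma\ln2}{\pi|\lambda|}.
\label{poisson}
\end{equation}

On the other hand, (\ref{ric}) applied to $T_N\Phi(k^\pm)$ shows that the eigenvectors of $\widehat S$ are $(1,i\bar u_1/\lambda)^T$ and $(iu_1/\lambda,1)^T$ up to $O(\lambda^{-2})$, where $u_1=u_1[N]$. Thus
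\[
\widehat S=\begin{pmatrix}1&-2iu_1/\lambda\\ 2i\bar u_1/\lambda&-1\end{pmatrix}+O(\lambda^{-2}).
\]
Choose $e=(1,\omega)^T/\sqrt2$ and $e'=(1,-\omega)^T/\sqrt2$, where $|\omega|=1$ and $u_1\omega=-|u_1|$. Since $\zeta=1-2i\eta/\lambda+O(\lambda^{-2})$ and $\sigma=O(\lambda^{-2})$, we find
\[
G(\lambda)=1+\frac{i\,[\,2|u_1|-(2N+1)\eta\,]}{\lambda}+O(\lambda^{-2}).
\]
Comparison with (\ref{poisson}) gives $2|u_1|-(2N+1)\eta\le6\gamma\ln2/\pi$. This completes the proof of (\ref{mainM1}).

Because $u_2[N]$ is uniformly bounded, the heights of the original fields are
\begin{equation}
\HN(p)=N\eta\,|A_{1,p}|+O(1),\qquad \HN(q)=N\eta\,|A_{1,q}|+O(1),
\end{equation}
where $A_1=(A_{1,p},A_{1,q})^T$ is the polarization of the focusing mode.

\section{Conclusion}
\label{conclusion}

We have found the height laws of the N-th order RWs generated by the GDT for the GCNLS system with negative definite or indefinite coupling. They hold for all values of the free parameters and on every background (\ref{bg}) that satisfies (\ref{exist}). A defocusing mode saturates at the level $\gamma$ fixed by the real spectral gap. In the fully defocusing regime this gives the optimal intensity ratio $27/16$, or the amplitude ratio $3\sqrt3/4$, so the total amplitude never doubles at any order. The highest waves there are plateaus. In the mixed regime the focusing mode has height $N\eta+O(1)$.

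Our argument gives no rate for the limits in (\ref{mainD}) and (\ref{mainM2}), and it does not identify the exact constant term in (\ref{mainM1}). We also have not treated positive definite or singular $B$, for which the gap $\Gamma$ used here is not available in the same form.

\appendix
\section{Existence condition and the constant $27/16$}
\label{app}

Let $k_2-k_1=d>0$. In the defocusing regime $\Lambda'$ has exactly one zero $k_\alpha<k_1$ and one zero $k_\beta>k_2$, both simple. Between the poles its maximum is $1-(a_1^{2/3}+a_2^{2/3})^3/d^2$. The remaining two zeros are nonreal exactly when this maximum is negative.

In the mixed regime $\Lambda'=0$ reads $(k-k_2)^2[1+a_1^2/(k-k_1)^2]=a_2^2$. There is exactly one simple root in each of $(k_1,k_2)$ and $(k_2,\infty)$. For $k<k_1$ the minimum of the left side is $(a_1^{2/3}+d^{2/3})^3$. The remaining two roots are nonreal exactly when this exceeds $a_2^2$. This proves (\ref{exist}).

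We return to the defocusing regime, where $\alpha=\Lambda(k_\alpha)$ and $\beta=\Lambda(k_\beta)$ are smooth for all $d>0$. At a critical point,
\[
\frac{\partial\Lambda}{\partial k_2}=\frac{a_2^2}{(k-k_2)^2}=\Bigl[1+\frac{a_1^2}{a_2^2}\Bigl(\frac{k-k_2}{k-k_1}\Bigr)^2\Bigr]^{-1}.
\]
This is larger at $k_\beta$ than at $k_\alpha$. So $\gamma$ increases strictly with $d$, and its supremum under (\ref{exist}) is its value $\gamma_*$ at the threshold.

By scaling and a shift of $k$, at the threshold we may assume $a_j^2=d_j^3$, $k_1=-d_1$ and $k_2=d_2$, where $d_1+d_2=1$. Put $\varpi=d_1d_2\in(0,\frac14]$. Up to an additive constant,
\[
\Lambda(k)=\frac{k^3}{(k+d_1)(k-d_2)}=\frac1{g(1/k)},\qquad g(w)=w+(d_1-d_2)w^2-\varpi w^3 .
\]
The two critical points of $g$ are at distance $2\sqrt{1-\varpi}/(3\varpi)$ from each other, and the discriminant of $g$ is $(d_1-d_2)^2+4\varpi=1$. Hence its critical values $g_\pm$ satisfy
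\[
|g_+-g_-|=\frac{4(1-\varpi)^{3/2}}{27\varpi^2},\qquad |g_+g_-|=\frac1{27\varpi^2}.
\]
It follows that $4\gamma_*=|1/g_+-1/g_-|=4(1-\varpi)^{3/2}$. Since $a_1^2+a_2^2=1-3\varpi$, we obtain
\[
\frac{\gamma^2}{a_1^2+a_2^2}<\frac{\gamma_*^2}{a_1^2+a_2^2}=\frac{(1-\varpi)^3}{1-3\varpi}\le\frac{27}{16}.
\]
The last step holds because the quotient increases with $\varpi$. Equality in it occurs at $\varpi=\frac14$, that is, for $a_1=a_2$.

\end{document}
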